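# Doubling the homological stability range for unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_n$ be the unitary group of a form of Witt index $n$ over a division ring with infinite centre. Essert proved that $H_d(G_{n+1},G_n)=0$ for $d\le n$. Over every infinite field with non-trivial involution we prove vanishing for $d\le 2n$, and for $d\le 2n+1$ if the form is not hyperbolic. Both ranges are optimal. We also obtain a range of slope greater than one over every non-commutative finite-dimensional division algebra. For orthogonal groups no such improvement is possible in general, and for non-hyperbolic forms we compute the obstruction.

## 1. Introduction

All groups are discrete, and homology has integer coefficients unless stated otherwise.

Let $D$ be a division ring with an involution $J$, and let $\varepsilon=\pm1$. We consider non-degenerate forms $h$ on finite-dimensional right $D$-vector spaces with
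$$h(va,wb)=a^Jh(v,w)b,\qquad h(w,v)=\varepsilon h(v,w)^J,\qquad h(v,v)\in\{a+\varepsilon a^J:a\in D\}.$$
The last condition is automatic in characteristic not $2$. Let $\mathcal H$ be the hyperbolic plane, fix an anisotropic space $E$, possibly zero, and put
$$V_n=\mathcal H^n\perp E,\qquad G_n=\mathrm U(V_n).$$
Every form of Witt index $n$ is of this shape. Let $k$ be the field of $J$-fixed central elements of $D$.

### Previous results

Building on work of Vogtmann, Charney, Sah, Mirzaii–van der Kallen [MK] and Mirzaii [M], Essert [E] proved the following. If the centre of $D$ is infinite and $n\ge2$, then
$$H_d(G_{n+1},G_n)=0\qquad\text{for } d\le n. \tag{1}$$

Sprehn and Wahl [SW] obtained the same range over all fields other than $\mathbb F_2$. Schlichting and Sood [SS] obtained it for split orthogonal groups over local rings with infinite residue field and $2$ invertible. For symplectic groups, Schlichting [S2] improved the range to $d\le 2n+1$. To my knowledge, (1) has remained the best general range whenever $J\neq\mathrm{id}$.

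### New results

In all statements $n\ge0$ is arbitrary.

**Theorem A.** *Let $D$ be an infinite field of any characteristic, and let $J\ne\mathrm{id}$.*

1. *$H_d(G_{n+1},G_n)=0$ for $d\le 2n$.*
2. *If $E\neq0$, then $H_d(G_{n+1},G_n)=0$ and $H_d(\mathrm{SU}(V_{n+1}),\mathrm{SU}(V_n))=0$ for $d\le 2n+1$.*
3. *The ranges for $G_n$ are optimal. For $D=\mathbb C$ with complex conjugation and $p\le q$, the first non-zero group $H_d(\mathrm U(p+1,q+1),\mathrm U(p,q))$ occurs for $d=2p+1$ if $p=q$, and for $d=2p+2$ if $p<q$.*

If $J\neq\mathrm{id}$, we may assume that $\varepsilon=-1$. Indeed, if $\varepsilon=1\ne-1$, choose $c\neq0$ with $c^J=-c$, and replace $h$ by $ch$ and $J$ by $x\mapsto cx^Jc^{-1}$. This changes neither $G_n$ nor $k$.

**Theorem B.** *Let $k$ be infinite, $\dim_kD<\infty$, $J\ne\mathrm{id}$ and $\varepsilon=-1$. Let $L\supseteq k$ be a subfield of $D$ fixed pointwise by $J$, for example $L=k$. Put $\delta=\dim_LD\ge2$.*

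1. *$H_d(G_{n+1},G_n)=0$ for $d\le n+\lfloor n/(\delta-1)\rfloor$.*
2. *Suppose there is a chain of division subalgebras $L=D_0\subset\dots\subset D_\ell=D$, each of dimension $2$ over the previous one. Then $H_d(G_{n+1},G_n)=0$ for $d\le 2n+1-\ell$.*

Part 2 gives slope two whenever $D$ is a tensor product of quaternion algebras. For hermitian forms over a quaternion algebra with its standard involution, in characteristic not $2$, one can take $c=i$ and $L=k(j)$. The range is then $d\le2n$. For skew-hermitian forms, $L=k$ gives $d\le 2n-1$. These two cases include the groups $\mathrm{Sp}(p,q)$ and $\mathrm O^*(2m)$.

The remaining groups, those with $J=\mathrm{id}$, are symplectic or orthogonal. The orthogonal groups behave differently.

**Theorem C.** *Let $D=k$ be an infinite field of characteristic not $2$, with $J=\mathrm{id}$, $\varepsilon=1$ and $E\ne0$. Let $S\subseteq k^\times$ be the subgroup generated by the products $h(v,v)h(w,w)$ for non-zero $v,w\in E$. Then*
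$$H_{n+1}(G_{n+1},G_n)\cong K^M_{n+1}(k)\big/K^M_n(k)\cdot S .$$

This group is $K_{n+1}^M(k)/2$ if $\dim E=1$, and it is $\mathbb Z/2$ if $k=\mathbb R$.

I do not claim that Theorem B is optimal. Division rings with finite centre, or of infinite dimension over their centre, are not treated.

### Method and quoted results

We regard $\bigoplus_nC_*(G_n)$ as a module over the chains on the symplectic groups. We show that its derived generators lie in high degrees, so that it inherits a stability range from the symplectic groups.

Several ideas come from earlier work.

- The use of derived generators, and slope-two vanishing lines for general linear groups, are due to Galatius, Kupers and Randal-Williams [GKR].
- Opposite flags are central to [E], although our complex has twice the rank of the one used there.
- Generic subspaces of odd dimension in a symplectic space appear in [BH], [SaS] and [S2].
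- Proposition 4.1 is modelled on the Bass–Tate bound [BT] for the generators of the Milnor $K$-theory of a finite extension.

Besides textbook material, we use two theorems. In both, $F$ is an infinite field.

**Theorem S** ([S2, Theorem 1.1]). *$H_d(\mathrm{Sp}_{2n}(F),\mathrm{Sp}_{2n-2}(F))=0$ for $d<2n$.*

**Theorem NS** (Suslin; Nesterenko–Suslin [NS]). *The maps $H_m(\mathrm{GL}_m(F))\to H_m(\mathrm{GL}_{m+1}(F))\to\cdots$ are isomorphisms. The group $H_d(\mathrm{GL}_m(F),\mathrm{GL}_{m-1}(F))$ vanishes for $d<m$ and is isomorphic to $K_m^M(F)$ for $d=m$. The product of classes $a_1,\dots,a_m\in H_1(F^\times)$ corresponds to the symbol $\{a_1,\dots,a_m\}$.*

Theorem NS is needed only for Theorems A(3) and C.

From now on, $k$ is infinite and $\dim_kD<\infty$. We write $e_1,f_1,\dots,e_n,f_n$ for the standard hyperbolic pairs of $V_n$, with $h(e_i,f_i)=1$. The group $G_{n-i}$ is the subgroup of $G_n$ fixing the first $i$ pairs.

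## 2. Homological tools

### 2.1. Families of subgroups

Let $C_*(G)$ be the normalised chain complex of $BG$. For a finite ordered family $(P_s)$ of subgroups of $G$, put $P_I=\bigcap_{s\in I}P_s$. Let $T(G;(P_s))$ be the total complex of
$$C_*(G)\longleftarrow\bigoplus_{|I|=1}C_*(P_I)\longleftarrow\bigoplus_{|I|=2}C_*(P_I)\longleftarrow\cdots,$$
where the arrows are alternating sums of inclusions.

If $G$ acts on a simplicial complex $X$, let $\mathbb H_*(G,X)$ be the hyperhomology of $G$ with coefficients in the augmented chain complex of $X$, graded by the *number of vertices*. We identify posets with their order complexes. Call $X$ *$m$-acyclic* if $\tilde H_i(X)=0$ for $i\le m$. If $X$ is $(r-2)$-acyclic, then $\mathbb H_d(G,X)=0$ for $d<r$.

**Lemma 2.1.**

(a) *Omitting a member of the family that is contained in another member does not change the homology of $T(G;(P_s))$.*

(b) *If $P'_s\subseteq P_s$ and every $P'_I\to P_I$ is a homology isomorphism, then $T(G;(P'_s))\simeq T(G;(P_s))$.*

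(c) *Suppose the vertices of $X$ have $r$ types and each maximal simplex has exactly one vertex of each type. Suppose $G$ preserves types and is transitive on maximal simplices. If $P_1,\dots,P_r$ are the stabilisers of the vertices of one maximal simplex, then $H_*T(G;(P_s))\cong\mathbb H_*(G,X)$.*

*Proof.* (a) The $q$-th row of the double complex splits over the basis elements $[g_1|\cdots|g_q]$. The summand of such an element is the augmented chain complex of the simplex on $\{s:g_1,\dots,g_q\in P_s\}$. Hence $T(G;(P_s))\simeq C_*(G)/\sum_sC_*(P_s)$, which implies (a).

(b) Compare columns.

(c) The augmented chain groups of $X$ are $\bigoplus_{|I|=p}\mathbb Z[G/P_I]$. Apply Shapiro's lemma. ∎

### 2.2. Removing unipotent radicals

The next lemma is a version of a well-known principle [NS]. The element $z$ in its proof is taken from [S1].

**Lemma 2.2.** *Let $V=\bigoplus_{a\in\mathbb Z}V^a$ be a finite-dimensional graded $k$-vector space, and let $\lambda(t)$ act on $V^a$ by $t^a$. Let $P\subseteq\mathrm{GL}_k(V)$ be a subgroup defined by polynomial equations which contains $\lambda(k^\times)$ and preserves every $V^{\ge a}$. Let $P^\lambda\subseteq P$ be the subgroup preserving every $V^a$.*

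*Then the block-diagonal part $g_0$ of each $g\in P$ lies in $P^\lambda$, and $P^\lambda\to P$ is a homology isomorphism.*

*Proof.* Write $g=\sum_{j\ge0}g_j$, where $g_j$ raises degree by $j$. The element $\lambda(t)g\lambda(t)^{-1}=\sum t^jg_j$ satisfies the equations of $P$ for all $t\ne0$, hence also for $t=0$. So $g_0\in P^\lambda$, and $P=R\rtimes P^\lambda$ with $R=\{g\in P:g_0=1\}$.

The groups $R_j=\{g\in R:g_1=\dots=g_{j-1}=0\}$ form a finite central series of $R$. The map $g\mapsto g_j$ embeds $R_j/R_{j+1}$ in $\mathrm{End}_k(V)$, with $\lambda(t)$ acting by $t^j$. Its image is a vector space over the prime field of $k$. This is clear in positive characteristic. In characteristic zero, the polynomial $g^s=\sum_i\binom si(g-1)^i$ satisfies the equations of $P$ for all integers $s$, hence for all rational $s$.

It suffices to show that $H_*(P^\lambda;H_q(R;F))=0$ for all $q>0$ and all prime fields $F$. If $F\not\subseteq k$, then $H_q(R;F)=0$. So assume $F\subseteq k$.

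Call an $F[k^\times]$-module *basic* if it is a tensor product over $F$ of $m\geq 1$ vector spaces over $k$, on which $t$ acts by positive powers $t^{a_1},\dots,t^{a_m}$. Call a module *positive* if it has a finite filtration by subquotients of basic modules. Positive modules are closed under subquotients, extensions and tensor products.

The $F$-homology of an $F$-vector space $X$ is naturally $\Lambda(X)$, $\Lambda(X)\otimes\Gamma(X)$ or $\Gamma(X)$, according as the characteristic is zero, odd or two [Br, V.6]. Exterior and divided powers are subquotients of tensor powers, so $H_q(R_j/R_{j+1};F)$ is positive for $q>0$. By the spectral sequences of the central extensions, $H_q(R;F)$ is positive for $q>0$.

On a basic module, $t$ acts as $\beta(t,\dots,t)$ for a multi-additive function $\beta$ of $a=\sum a_i\geq1$ variables. Since $k$ is infinite, there are $t_0,\dots,t_a\in k$ whose non-empty partial sums $t_I$ are all non-zero. The element
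$$z=-\sum_{\emptyset\ne I\subseteq\{0,\dots,a\}}(-1)^{|I|}[t_I]\in F[k^\times]$$
has augmentation $1$. It kills the module: each term $\beta(t_{i_1},\dots,t_{i_a})$ omits an index, so its coefficient is zero.

Taking products of such elements, we find an element of augmentation $1$ that kills $H_q(R;F)$. But $\lambda(k^\times)$ is central in $P^\lambda$, so it acts trivially on $H_*(P^\lambda;H_q(R;F))$. Our element therefore acts on this group both as $1$ and as $0$. ∎

Every group to which we apply this lemma is the stabiliser of some $k$-subspaces in a classical group, so it is defined by polynomial equations over $k$.

### 2.3. Algebras and modules

A *graded complex* is a sequence $X=(X_n)_{n\ge0}$ of non-negatively graded complexes of free abelian groups. We call $n$ the weight. For $\alpha\colon\mathbb N\to\mathbb Z$, say that $X$ is *$\alpha$-connective* if $H_d(X_n)=0$ for $d<\alpha(n)$. Put
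$$(\alpha*\beta)(n)=\min_{i+j=n}\bigl(\alpha(i)+\beta(j)\bigr).$$

Block sum and the Eilenberg–Zilber shuffle map make
$$\mathsf{GL}(D)=\bigl(C_*(\mathrm{GL}_n(D))\bigr)_n\qquad\text{and}\qquad \mathsf{Sp}(L)=\bigl(C_*(\mathrm{Sp}_{2n}(L))\bigr)_n$$
into associative differential graded algebras, equal to $\mathbb Z$ in weight $0$.

Let $\mathrm{GL}_i(D)$ act on $e_1,\dots,e_i$ in the standard way and on $f_1,\dots,f_i$ by the inverse conjugate transpose. This makes
$$\mathsf U=(C_*(G_n))_n$$
a left $\mathsf{GL}(D)$-module. The same formula gives an algebra map $\mathsf{GL}(L)\to\mathsf{Sp}(L)$.

If $\varepsilon=-1$ and $J$ fixes the subfield $L$ pointwise, then $\mathrm{Sp}_{2i}(L)\subseteq \mathrm U(\mathcal H^i)$. So $\mathsf U$ is also a left $\mathsf{Sp}(L)$-module. The two module structures restrict to the same action of $\mathsf{GL}(L)$.

Let $A=(C_*(\Gamma_n))_n$ be one of these algebras. For a right module $N$ and a left module $M$, let
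$$B(N,A,M)=\bigoplus_{p\ge0}N\otimes A_{>0}^{\otimes p}\otimes M\,[p]$$
be the bar construction. It is exact in $N$, and $B(A,A,M)\simeq M$. Put $Q_A(M)=B(\mathbb Z,A,M)$.

In our applications $M_n=C_*(G'_n)$, where $G'_n$ is a unitary, special unitary or general linear group. The subgroups $\Gamma_i\times G'_{n-i}$ with $i\in\{i_1<\dots<i_p\}$ intersect in $\Gamma_{i_1}\times\Gamma_{i_2-i_1}\times\dots\times G'_{n-i_p}$. The shuffle maps are natural, associative quasi-isomorphisms, so they give
$$Q_A(M)_n\simeq T\bigl(G'_n;(\Gamma_i\times G'_{n-i})_{1\le i\le n}\bigr).\tag{2}$$

Let $\sigma$ be the generator of $C_0(\Gamma_1)$. Left multiplication by $\sigma$ is stabilisation. Thus $(M/\sigma M)_n$ computes $H_*(G'_n,G'_{n-1})$ for $n\ge1$.

**Lemma 2.3.** *Let $A'\to A$ be a map of such algebras and $M$ a left $A$-module.*

(a) *If $Q_{A'}(A)$ is $\alpha$-connective and $Q_A(M)$ is $\beta$-connective, then $Q_{A'}(M)$ is $\alpha*\beta$-connective.*

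(b) *Suppose $\alpha(n+1)\le\alpha(n)+2$ for all $n$. If $Q_{A'}(A)$ is $2n$-connective and $Q_{A'}(M)$ is $\alpha$-connective, then $Q_A(M)$ is $\alpha$-connective.*

(c) *If $A/\sigma A$ is $\alpha$-connective and $Q_A(M)$ is $\beta$-connective, then $M/\sigma M$ is $\alpha*\beta$-connective.*

*Proof.* Filter a right $A$-module $N$ by the submodules $N_{\ge i}$ of weight at least $i$. This gives a finite filtration of $B(N,A,M)_n$ with subquotients
$$N_i\otimes Q_A(M)_{n-i},\qquad 0\le i\le n.\tag{3}$$
For $N=Q_{A'}(A)$ we have $B(N,A,M)=B(\mathbb Z,A',B(A,A,M))\simeq Q_{A'}(M)$. For $N=A/\sigma A$ we have $B(N,A,M)\simeq M/\sigma M$. The Künneth theorem now gives (a) and (c).

For (b), take $N=Q_{A'}(A)$ and use induction on $n$. Since $N_0=\mathbb Z$, there is a surjection $B(N,A,M)_n\to Q_A(M)_n$. Its kernel is filtered by the complexes (3) with $i\ge1$. By induction, these have no homology below degree $2i+\alpha(n-i)\ge\alpha(n)$. The long exact sequence proves (b). ∎

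## 3. Generic chambers

Let $\mathbf G$ be a connected reductive $k$-group of semisimple $k$-rank $r\geq1$, with spherical building $\Delta$. The chambers of $\Delta$ are the $k$-points of the irreducible projective variety $\mathbf F$ of conjugates of a minimal parabolic $k$-subgroup. We use the standard structure theory in [Bo, §§20–21] and [AB].

**Lemma 3.1.** *Let $\Omega\subseteq\mathbf F$ be a non-empty Zariski open subset. The subcomplex $\Delta(\Omega)$ consisting of the chambers in $\Omega$ and their faces is $(r-2)$-acyclic.*

*Proof.* Let $c$ be a chamber, $\mathbf P$ its stabiliser, and $\mathbf R$ the unipotent radical of $\mathbf P$. Choose an apartment $\Sigma$ containing $c$, and let $c^-$ be the opposite chamber in $\Sigma$. The map $u\mapsto uc^-$ is an open immersion $\mathbf R\to\mathbf F$ defined over $k$, and $\mathbf R$ is an affine space over $k$. In particular, $\mathbf F(k)$ is dense in $\mathbf F$, and $\Delta(\Omega)$ is not empty.

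Let $e$ be a chamber of $\Sigma$. The Levi factor of $\mathbf P$ determined by $\Sigma$ fixes $e$, so the closure of $\mathbf Re$ is $\mathbf P$-stable. By Borel's fixed point theorem over $\bar k$, this closure contains a fixed point of a Borel subgroup of $\mathbf P$. The only such point of $\mathbf F$ is $c$. Hence $c\in\overline{\mathbf Re}$.

Now suppose $c\in\Omega$. Then $\{u\in\mathbf R:ue\in\Omega\}$ is open and non-empty. Intersect these sets over the finitely many chambers $e$ of $\Sigma$, and let $O_c\subseteq\mathbf F$ be the image of the intersection under $u\mapsto uc^-$. It is open and non-empty. Every chamber $uc^-$ in $O_c$ lies with $c$ in the apartment $u\Sigma$, and $u\Sigma\subseteq\Delta(\Omega)$.

Given chambers $c_1,\dots,c_m\in\Omega$, choose a chamber $b\in\bigcap O_{c_i}$. This shows that every finite subcomplex of $\Delta(\Omega)$ lies in a finite union $Y\subseteq\Delta(\Omega)$ of apartments containing a common chamber $b$.

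The Solomon–Tits argument applies to $Y$. Order its chambers by non-decreasing distance from $b$. Suppose a face $\tau$ of a chamber $e$ lies in an earlier chamber. Then $e$ is not the projection of $b$ to $\tau$. By the gate property, some minimal gallery from $b$ to $e$ ends by crossing a panel containing $\tau$. This gallery lies in $Y$, since apartments are convex. So each chamber other than $b$ meets the earlier ones in a non-empty union of panels. Thus $Y$ is shellable, and hence $(r-2)$-acyclic. ∎

Suppose we are not in the orthogonal case ($J=\mathrm{id}$, $\varepsilon\ne-1$) with $E=0$, and let $n\geq1$. Then the identity component of the isometry group of $V_n$ is a reductive $k$-group of semisimple $k$-rank $n$. Its building is the flag complex of non-zero totally isotropic subspaces. Likewise, the building of a non-degenerate, non-hyperbolic, isotropic quadratic form is the flag complex of its non-zero totally singular subspaces. This also holds in characteristic $2$. See [Bo, §23] and [T].

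**Proposition 3.2.** *Except possibly in the orthogonal case with $E=0$, the graded complex $Q_{\mathsf{GL}(D)}(\mathsf U)$ is $2n$-connective. In particular, $Q_{\mathsf{GL}(L)}(\mathsf{Sp}(L))$ is $2n$-connective for every infinite field $L$.*

*Proof.* Let $n\ge1$, and let $\mathbf G$ be the identity component of the isometry group of $V_n$. Apply Lemma 3.1 to $\mathbf G\times\mathbf G$, whose building is the join $\Delta*\Delta$, and to the open set of pairs of opposite chambers. We obtain a $(2n-2)$-acyclic complex.

By Witt's theorem, $G_n$ acts transitively on its maximal simplices. One of these has the vertices
$$X_i^+=e_1D+\dots+e_iD,\qquad X_i^-=f_1D+\dots+f_iD\qquad(1\le i\le n).$$
Let $P_i^\pm$ be their stabilisers. By Lemma 2.1(c), $T(G_n;(P_i^\pm))$ has no homology below degree $2n$.

Let $I,I'\subseteq\{1,\dots,n\}$ and $i\in I$. Give $X_i^+$ degree $1$, give $X_i^-$ degree $-1$, and give $(X_i^++X_i^-)^\perp$ degree $0$. Lemma 2.2 applies to $P=P_I^+\cap P_{I'}^-$, and $P^\lambda=P_I^+\cap P^-_{I'\cup\{i\}}$. The same holds with the signs exchanged. Repeating this step shows that
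$$P^+_{I\cup I'}\cap P^-_{I\cup I'}\longrightarrow P_I^+\cap P_{I'}^-$$
is a homology isomorphism.

By Lemma 2.1(b), we may therefore replace both $P_i^+$ and $P_i^-$ by $P_i^+\cap P_i^-=\mathrm{GL}_i(D)\times G_{n-i}$. Lemma 2.1(a) removes the repetitions, and (2) finishes the proof. ∎

**Proposition 3.3.** *Let $D$ be a field, $J\neq\mathrm{id}$, $\varepsilon=-1$ and $E\ne0$. Then $Q_{\mathsf{Sp}(k)}(\mathsf U)$ is $2n$-connective. The same holds with $\mathrm{SU}(V_n)$ in place of $G_n$.*

*Proof.* Let $n\ge1$. The set $\{a-a^J:a\in D\}$ is a one-dimensional $k$-subspace $k\theta$ of $D$. So $q(v)=\theta^{-1}h(v,v)$ is a quadratic form on the $k$-vector space $V_n$. Its polar form
$$\theta^{-1}\bigl(h(v,w)-h(v,w)^J\bigr)$$
is non-degenerate. On a totally singular $k$-subspace, $h$ takes values in $k$ and is alternating.

The form $q$ is hyperbolic on $\mathcal H^n$, because $\sum e_iD$ is totally singular of half the dimension. It is anisotropic on $E\neq0$. Hence the chambers of the building of $\mathrm{SO}(q)$ are the flags $W_1\subset\dots\subset W_{2n}$ of totally singular $k$-subspaces with $\dim_kW_j=j$.

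Call such a flag *generic* if $h$ is non-degenerate on every $W_{2i}$. This is a Zariski open condition: on these subspaces $h$ agrees with the $k$-bilinear form $\pi\circ h$, where $\pi\colon D\to k$ is a fixed $k$-linear projection. The *standard flag*, spanned over $k$ by the initial segments of $e_1,f_1,\dots,e_n,f_n$, is generic.

Every generic flag is spanned in the same way by a symplectic basis of $W_{2n}$. To see this, write $W_{2i}=W_{2i-2}\perp Z_i$, and choose a symplectic basis of the plane $Z_i$ whose first vector lies in $W_{2i-1}$. The resulting $2n$ vectors are independent over $D$, since their Gram matrix is invertible. By Witt's theorem, $G_n$ is transitive on generic flags. So is $\mathrm{SU}(V_n)$, because $\mathrm U(E)$ fixes the standard flag and its determinant takes every value of norm one.

Let $G$ be either of these groups, and let $P_j\subseteq G$ be the stabiliser of the standard $W_j$. By Lemmas 3.1 and 2.1(c), $T(G;(P_j)_{1\le j\le2n})$ has no homology below degree $2n$.

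Let $I\subseteq\{1,\dots,2n\}$ contain an odd number $j=2i-1$. The group $P_j$ preserves the radical $e_ik$ of $W_j$, and hence $e_iD$ and $(e_iD)^\perp$. Give $e_iD$ degree $1$, give $f_iD$ degree $-1$, and give their orthogonal complement degree $0$. Then $\lambda(k^\times)$ lies in $G$ and fixes the standard flag. So Lemma 2.2 applies to both $P_I$ and $P_{I\cup\{j+1\}}$.

An element of $P_I^\lambda$ sends $e_i$ to $e_it$ with $t\in k^\times$, and therefore sends $f_i$ to $f_it^{-1}$. It thus preserves $W_{j+1}=W_j+f_ik$. Hence $P_I^\lambda=P_{I\cup\{j+1\}}^\lambda$, and $P_{I\cup\{j+1\}}\to P_I$ is a homology isomorphism.

By Lemma 2.1(b), we may replace $P_j$ by $P_j\cap P_{j+1}$ for every odd $j$. By Lemma 2.1(a), we may then omit these groups. The remaining groups $P_{2i}$ are $\mathrm{Sp}_{2i}(k)\times G_{n-i}$, respectively $\mathrm{Sp}_{2i}(k)\times\mathrm{SU}(V_{n-i})$. Now apply (2). ∎

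## 4. Changing the division algebra

This section involves no involution, and $L$ need not be commutative.

**Proposition 4.1.** *Let $L\subset D$ be finite-dimensional division algebras over the infinite field $k$, with $\delta=\dim_LD\ge2$. Then $Q_{\mathsf{GL}(L)}(\mathsf{GL}(D))$ is $\varphi$-connective, where*
$$\varphi(n)=n+\left\lfloor\frac{n-1}{\delta-1}\right\rfloor .$$

*Proof.* Let $n\ge1$, $V=D^n$ and $G=\mathrm{GL}_n(D)$. Subspaces and dimensions are over $L$ unless stated otherwise. Write $D=\bigoplus_{s=0}^{\delta-1}Lu_s$ with $u_0=1$.

For a subspace $W\subseteq V$, each element of $W\otimes_LD$ is uniquely a sum $\sum w_s\otimes u_s$. Call the $w_s$ its *components*. Put
$$R(W)=\ker(W\otimes_LD\to V),$$
and let $C(W)$ be the smallest subspace $C\subseteq W$ with $R(W)\subseteq C\otimes_LD$. It is spanned by the components of any $D$-basis of $R(W)$. Call $W$

- *free* if $R(W)=0$;
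- *spanning* if $WD=V$;
- *good* if $\dim C(W)=\delta\dim_DR(W)$, that is, if the components of a $D$-basis of $R(W)$ are independent.

A subspace $U$ of a good space $W$ is good, since a basis of $R(U)$ extends to one of $R(W)$.

Let $\mathcal P$ be the poset of non-zero good subspaces of dimension at most $\varphi(n)$ that are free or spanning. Its members of dimension at most $n$ are free, and those of dimension at least $n$ are spanning.

Suppose $W\in\mathcal P$ has dimension $n+j$ with $j\ge0$. Then $\dim_DR(W)=j$. Write $W=W'\oplus C$ with $C=C(W)$. Since $R(W)\subseteq C\otimes_LD$,
$$W'\text{ is free},\qquad V=W'D\oplus CD,\qquad \dim W'=n-j(\delta-1)\ge1.\tag{4}$$

**Step 1: $\mathcal P$ is $(\varphi(n)-2)$-acyclic.**

Let $W\in\mathcal P\cup\{0\}$ and $Y\in\mathcal P\cup\{V\}$, with $W\subsetneq Y$ and $\dim W<\varphi(n)$. We claim that $W+xL\in\mathcal P$ for all $x$ in a non-empty Zariski open subset of the $k$-vector space $Y$. There are three cases.

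*Case $\dim W<n$.* We have $\dim_DYD=\min(n,\dim Y)>\dim_DWD$. So $Y\setminus WD$ is open and non-empty, and $W+xL$ is free for every $x$ in it.

*Case $\dim W\ge n$ and $Y\ne V$.* Every $x\in Y$ works, because subspaces of $Y$ are good.

*Case $\dim W=n+j\ge n$ and $Y=V$.* The inequality $n+j<\varphi(n)$ gives $\dim W'\ge\delta$ in (4). Write $x=\sum_s(x_s+c_s)u_s$ with $x_s\in W'$ and $c_s\in C$. The $x_s$ are unique and depend $k$-linearly on $x$. Independence of $x_1,\dots,x_{\delta-1}$ over $L$ is a non-empty open condition on $x$.

If it holds, then $x\notin W$, and a basis of $R(W)$ extends to one of $R(W+xL)$ by adding
$$x\otimes1-\sum_s(x_s+c_s)\otimes u_s .$$
The $\delta$ components of this element are independent modulo $C$. So $W+xL$ is good. This proves the claim.

For $0\le m\le\min(\varphi(n),\dim Y)$, let $\mathcal P(Y,m)$ consist of the members of $\mathcal P$ contained in $Y$ and of dimension at most $m$. We show by induction on $m$ that it is $(m-2)$-acyclic. For $m=0$ there is nothing to prove.

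For $m\ge1$, the complex $\mathcal P(Y,m)$ is obtained from $\mathcal P(Y,m-1)$ by attaching cones on the $(m-3)$-acyclic complexes $\mathcal P(W,m-1)$ with $\dim W=m$. Hence
$$\tilde H_i(\mathcal P(Y,m-1))\to\tilde H_i(\mathcal P(Y,m))$$
is onto for $i\le m-2$. It is also zero. Indeed, given a finite subposet of $\mathcal P(Y,m-1)$, the claim provides a single $x$ that works for all its members and for $0$. The inclusions $W\subseteq W+xL\supseteq xL$ then contract this subposet in $\mathcal P(Y,m)$. Taking $Y=V$ and $m=\varphi(n)$ proves Step 1.

**Step 2: the subposet $\mathcal F\subseteq\mathcal P$ of free subspaces satisfies $\mathbb H_*(G,\mathcal F)\cong\mathbb H_*(G,\mathcal P)$.**

Add the members of $\mathcal P\setminus\mathcal F$ in order of increasing dimension. By Shapiro's lemma, it suffices to prove
$$\mathbb H_*(P,\mathcal P_{<W})=0$$
for every $W\in\mathcal P$ with $\dim W>n$, where $P\subseteq G$ is the stabiliser of $W$.

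Use the decomposition (4). The group $P$ preserves $C$ and $CD$. Give $CD$ degree $1$ and $W'D$ degree $0$. Then Lemma 2.2 applies to $P$, and $P^\lambda$ preserves $W'=W\cap W'D$.

Call $U\subseteq W$ *split* if $U=(U\cap W')\oplus(U\cap C)$. Let $\mathcal S\subseteq\mathcal P_{<W}$ consist of the split members. We compare the actions of $P^\lambda$ on $\mathcal S$ and of $P$ on $\mathcal P_{<W}$.

*(i) Every chain $(U_a)$ in $\mathcal P_{<W}$ is $P$-conjugate to a chain in $\mathcal S$.* Choose nested complements to $U_a\cap C$ in $U_a$, and extend them to a complement $W''$ of $C$ in $W$. Then $W''$ is the graph of an $L$-linear map $\psi\colon W'\to C$. By (4), $\psi$ extends to a $D$-linear endomorphism of $V$ vanishing on $CD$. The element $1-\psi\in P$ fixes $C$ and carries $W''$ to $W'$. It therefore makes the chain split.

*(ii) Two chains in $\mathcal S$ that are $P$-conjugate are $P^\lambda$-conjugate.* Suppose $g\in P$ and both $U$ and $gU$ are split. For $w\in U\cap C$ we have $g_0w=gw$. For $w\in U\cap W'$, the vector $g_0w$ is the $W'$-component of $gw$, so it lies in $gU$. Hence $g_0U=gU$.

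*(iii) The stabiliser in $P^\lambda$ of a chain in $\mathcal S$ includes into its stabiliser in $P$ by a homology isomorphism.* This is Lemma 2.2, since $\lambda(k^\times)$ preserves split subspaces.

These statements include the empty chain. By Shapiro's lemma, they give $\mathbb H_*(P^\lambda,\mathcal S)\cong\mathbb H_*(P,\mathcal P_{<W})$.

Finally, $\mathcal S$ is contractible. By (4), it contains $W'$. If $U\in\mathcal S$ is spanning, then $(U\cap W')D=W'D$, so $U\supseteq W'$. If $U\in\mathcal S$ is free, then so is $U+W'=W'\oplus(U\cap C)$. In both cases $U+W'\in\mathcal S$. Thus $U\subseteq U+W'\supseteq W'$ is a contraction, which proves Step 2.

**Step 3: conclusion.**

The group $G$ is transitive on the maximal chains of $\mathcal F$. The stabiliser $P_i$ of $L^i\subseteq D^n$ consists of the block upper triangular matrices with diagonal blocks in $\mathrm{GL}_i(L)\times\mathrm{GL}_{n-i}(D)$.

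Apply Lemma 2.2 once for each $i\in I$, giving the first $i$ coordinates degree $1$ and the others degree $0$. This shows that
$$\bigcap_{i\in I}\bigl(\mathrm{GL}_i(L)\times\mathrm{GL}_{n-i}(D)\bigr)\longrightarrow P_I$$
is a homology isomorphism. By (2), Lemma 2.1 and Step 2,
$$H_d\bigl(Q_{\mathsf{GL}(L)}(\mathsf{GL}(D))_n\bigr)\cong\mathbb H_d(G,\mathcal F)\cong\mathbb H_d(G,\mathcal P).$$
By Step 1, this vanishes for $d<\varphi(n)$. ∎

## 5. Proofs of the theorems

### Proof of Theorem B

Put $\alpha=\varphi$ in case 1 and $\alpha(n)=2n-\ell$ in case 2. In both cases $\alpha(n+1)\le\alpha(n)+2$, so $\alpha*2n=\alpha$.

The graded complex $Q_{\mathsf{GL}(L)}(\mathsf{GL}(D))$ is $\alpha$-connective. In case 1 this is Proposition 4.1. In case 2, that proposition shows that each $Q_{\mathsf{GL}(D_i)}(\mathsf{GL}(D_{i+1}))$ is $(2n-1)$-connective, and we apply Lemma 2.3(a) repeatedly.

We now deduce, in turn:

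1. $Q_{\mathsf{GL}(L)}(\mathsf U)$ is $\alpha$-connective, by Proposition 3.2 and Lemma 2.3(a) for $\mathsf{GL}(L)\to\mathsf{GL}(D)$.
2. $Q_{\mathsf{Sp}(L)}(\mathsf U)$ is $\alpha$-connective, by the symplectic case of Proposition 3.2 and Lemma 2.3(b) for $\mathsf{GL}(L)\to\mathsf{Sp}(L)$.
3. $\mathsf U/\sigma\mathsf U$ is $\alpha$-connective, by Lemma 2.3(c), since Theorem S says that $\mathsf{Sp}(L)/\sigma\mathsf{Sp}(L)$ is $2n$-connective.

Hence $H_d(G_{n+1},G_n)=0$ for $d\le\alpha(n+1)-1$. This bound is $n+\lfloor n/(\delta-1)\rfloor$ in case 1 and $2n+1-\ell$ in case 2. ∎

### Proof of Theorem A

For parts 1 and 2 we may assume $\varepsilon=-1$. Part 1 is Theorem B with $L=k$ and $\delta=2$. Part 2 follows from Proposition 3.3, Theorem S and Lemma 2.3(c).

For part 3, first let $p=q$ and $m=2p+1$. Theorem NS gives a homomorphism
$$H_m(\mathrm U(p+1,p+1))\to H_m(\mathrm{GL}_{m+1}(\mathbb C))\cong H_m(\mathrm{GL}_m(\mathbb C))\to K_m^M(\mathbb C).$$
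It kills the image of $H_m(\mathrm U(p,p))$, because $\mathrm U(p,p)\subseteq\mathrm{GL}_{m-1}(\mathbb C)$.

Choose algebraically independent complex numbers $a_1,\dots,a_m$ of modulus one. Their product class in the diagonal subgroup $\mathrm U(1)^m\subset\mathrm U(p+1,p+1)$ maps to $\{a_1,\dots,a_m\}$. This symbol is non-zero, since its image $d\log a_1\wedge\dots\wedge d\log a_m$ in $\Omega^m_{\mathbb C/\mathbb Q}$ is non-zero. So stabilisation is not onto in degree $2p+1$.

Now let $p<q$. The Lie group $\mathrm U(p+1,q+1)$ is homotopy equivalent to $\mathrm U(p+1)\times\mathrm U(q+1)$. The top Chern class of the first factor pulls back to a mod $2$ cohomology class of degree $2p+2$ of the discrete group. This class vanishes on $\mathrm U(p,q)$. It restricts to $x_1^2\cdots x_{p+1}^2\neq0$ on the diagonal subgroup $\{\pm1\}^{p+1}$.

So the relative mod $2$ cohomology is non-zero in degree $2p+2$. By part 2 and the universal coefficient theorem, the relative integral homology is non-zero in that degree. ∎

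### Proof of Theorem C

Put $m=n+1$, $A=\mathsf{GL}(k)$, $N=A/\sigma A$ and $Q=Q_A(\mathsf U)$. The complex $B(N,A,\mathsf U)_m$ computes $H_*(G_m,G_{m-1})$ and has the filtration (3).

By Theorem NS and Proposition 3.2, the subquotient $N_i\otimes Q_{m-i}$ has no homology below degree $2m-i$. So only $i=m$ and $i=m-1$ affect degree $m$, and we obtain an exact sequence
$$K_{m-1}^M(k)\otimes H_2(Q_1)\xrightarrow{\ \partial\ }K_m^M(k)\longrightarrow H_m(G_m,G_{m-1})\longrightarrow0 .$$

Here $Q_1$ is the mapping cone of $A_1\otimes\mathsf U_0\to\mathsf U_1$, so $H_2(Q_1)=H_2(G_1,k^\times\times G_0)$. The map $\partial$ is induced by the face map $N_{m-1}\otimes A_1\otimes\mathsf U_0\to N_m\otimes\mathsf U_0$ of the bar construction. Therefore $\partial(x\otimes y)=\pm x\cdot a(y)$, where $a$ is the composite
$$H_2(G_1,k^\times\times G_0)\to H_1(k^\times\times G_0)\to k^\times .$$

The image of $a$ consists of those $t$ for which $\mathrm{diag}(t,t^{-1})\perp g$ lies in $[G_1,G_1]$ for some $g\in\mathrm O(E)$. Since $V_1$ is isotropic, $[G_1,G_1]$ is the kernel of the spinor norm on $\mathrm{SO}(V_1)$ [O, §55]. The spinor norm of $\mathrm{diag}(t,t^{-1})$ is the square class of $t$. The group $\mathrm{SO}(E)$ consists of the products of an even number of reflections, so its spinor norms form the group $S/k^{\times2}$. Hence the image of $a$ is $S$. ∎

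### A consequence for the standard hermitian form

Sprehn and Wahl [SW] prove a range of about $m/2$ for the following groups.

**Corollary.** *Let $D$ be an infinite field with $J\ne\mathrm{id}$, and suppose $-1=aa^J$ for some $a\in D$. Let $\mathrm U_m$ be the unitary group of the form $\sum_{i=1}^mx_i^Jy_i$. Then $H_d(\mathrm U_{m+1},\mathrm U_m)=0$ for $d\le m$.*

*Proof.* The form $\langle1,1\rangle$ is hyperbolic. Theorem A(1) for even $m$ and Theorem A(2) for odd $m$ give $H_d(\mathrm U_{m+2},\mathrm U_m)=0$ for $d\le m$. Hence $H_d(\mathrm U_\infty,\mathrm U_m)=0$ for $d\le m$. Now use the exact sequence of the triple $(\mathrm U_\infty,\mathrm U_{m+1},\mathrm U_m)$. ∎

## References

- [AB] P. Abramenko and K. S. Brown, *Buildings: Theory and Applications*, Springer, 2008.
- [BH] R. Blok and C. Hoffman, A quasi Curtis–Tits–Phan theorem for the symplectic group, *J. Algebra* 319 (2008).
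- [Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
- [Br] K. S. Brown, *Cohomology of Groups*, Springer, 1982.
- [BT] H. Bass and J. Tate, The Milnor ring of a global field, in *Algebraic K-theory II*, Lecture Notes in Math. 342, 1973.
- [E] J. Essert, *Buildings, Group Homology and Lattices*, thesis, Münster, 2010, arXiv:1008.4908; and Homological stability for classical groups, *Israel J. Math.* 198 (2013).
- [GKR] S. Galatius, A. Kupers and O. Randal-Williams, $E_\infty$-cells and general linear groups of infinite fields, *Duke Math. J.* (2025).
- [M] B. Mirzaii, Homology stability for unitary groups II, *K-Theory* 36 (2005).
- [MK] B. Mirzaii and W. van der Kallen, Homology stability for unitary groups, *Doc. Math.* 7 (2002).
- [NS] Yu. P. Nesterenko and A. A. Suslin, Homology of the general linear group over a local ring, and Milnor's $K$-theory, *Math. USSR-Izv.* 34 (1990).
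- [O] O. T. O'Meara, *Introduction to Quadratic Forms*, Springer, 1963.
- [S1] M. Schlichting, Euler class groups and the homology of elementary and special linear groups, *Adv. Math.* 320 (2017).
- [S2] M. Schlichting, On the homology stability range for symplectic groups, arXiv:2205.08021.
- [SaS] H. P. Sarwar and M. Schlichting, The third homology of symplectic groups and algebraic $K$-theory, arXiv:2111.01539.
- [SS] M. Schlichting and S. Sood, On the homological stability of orthogonal and spin groups, arXiv:2206.00981.
- [SW] D. Sprehn and N. Wahl, Homological stability for classical groups, *Trans. Amer. Math. Soc.* 373 (2020), 4807–4861.
- [T] J. Tits, Classification of algebraic semisimple groups, *Proc. Sympos. Pure Math.* 9 (1966).
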